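# Nearly optimal pathwise Burkholder–Davis–Gundy inequalities for 1<p<2

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<2$ we prove a deterministic inequality, with an explicit hedging strategy, which bounds the running maximum of a sequence by its quadratic variation. We also construct martingales which limit how far the constant can be lowered. If $C_p$ is the optimal constant in $\|X^*\|_p\le C_p\|[X]^{1/2}\|_p$, we obtain for instance $1.751\le C_{3/2}\le1.839$, and $\sqrt{2p}\le C_p\le e^{(2-p)/7}\sqrt{2p}$ for $3/2\le p<2$.

*Keywords:* Burkholder–Davis–Gundy; best constants; pathwise hedging.

## 1. Introduction

This paper concerns the constant with which the quadratic variation of a martingale controls its maximum. For real sequences put
$$x_n^*=\max_{k\le n}|x_k|,\qquad [x]_n=x_0^2+\sum_{k<n}(x_{k+1}-x_k)^2,\qquad (h\cdot x)_n=\sum_{k<n}h_k(x_{k+1}-x_k).$$
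Let $b_p$ be the least constant such that
$$\mathbb E(X_N^*)^p\le b_p\,\mathbb E[X]_N^{p/2}\tag{BDG}$$
for all $N$ and all real martingales $(X_n)_{n=0}^N$, and let $C_p=b_p^{1/p}$. Beiglböck and Siorpaes [3, Theorem 6.3] derived (BDG) from a deterministic inequality with constant $6^p(p-1)^{p-1}$. For $p\ge2$, Burkholder [5] proved that $C_p=p$. We treat the range $1<p<2$.

**Trajectorial inequalities.** Throughout, $1<p<2$, $\varepsilon=2-p$ and $\mu=p^{-1/2}$. For $\beta>0$ and $0<t\le1$ set
$$\alpha=t^\varepsilon(1-\varepsilon t^2/5),\qquad \delta=(\alpha\beta)^{-1/(p-1)}.$$
Call $(\beta,t)$ *admissible* if
$$\beta\ge2\mu^p,\qquad (1-\varepsilon/5)\beta\ge(1+\mu)^{p-1},\qquad (p-1)\delta<1,\tag{1.1}$$
and in that case define
$$K=\frac{\beta\left(1+\frac{\varepsilon}{2}t^2-\frac{\varepsilon(2+\varepsilon)}{20}t^4\right)+\frac{\varepsilon}{18}}{1-(p-1)\delta}.\tag{1.2}$$

**Theorem 1.1.** *Let $(\beta,t)$ be admissible and let $H$ be the function (5.2). For real numbers $x_0,\dots,x_N$ put $h_n=\frac{p}{1-(p-1)\delta}H(x_n,x_n^*,[x]_n)$. Then*
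$$(x_N^*)^p\le K\,[x]_N^{p/2}+(h\cdot x)_N.$$

We will have $|H(x,m,q)|\le m^{p-1}$. Hence, along a martingale in $L^p$, the last term is integrable with mean zero, and $b_p\le K$. The next result bounds $b_p$ from the other side.

**Theorem 1.2.** *For $\sigma>1$ and $0<\theta\le1/p$,*
$$C_p^2\ge\frac{1+\varepsilon\theta}{\theta^2+\tau(1-p\theta)},\qquad\text{where}\quad \tau=\frac{(\sigma+1)\,\sigma^p(\sigma^p-1)}{(\sigma-1)(\sigma^p+\sigma)^2}.$$
*In particular, $\theta=1/p$ gives $C_p\ge\sqrt{2p}$.*

**Corollary 1.3.** *For $1<p\le3/2$ we have $b_p\le11/4$. For $3/2\le p<2$ we have*
$$\sqrt{2p}\le C_p\le e^{(2-p)/7}\sqrt{2p}<2.$$

Substituting parameters into the two theorems gives the following bounds on $C_p$, rounded outwards. In every row they differ by less than 8%. The last column is the earlier upper bound recalled in Section 2.

| $p$ | $(\sigma,\theta)$ | $(\beta,t)$ | lower | upper | earlier |
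|---|---|---|---|---|---|
| 1.05 | (16, 0.27) | (1.950, 0.57) | 2.073 | 2.214 | 3.24 |
| 1.1 | (10, 0.31) | (1.898, 0.61) | 1.979 | 2.130 | 3.32 |
| 1.2 | (6, 0.37) | (1.793, 0.70) | 1.858 | 1.999 | 3.46 |
| 1.3 | (5, 0.44) | (1.687, 0.79) | 1.788 | 1.910 | 3.61 |
| 1.4 | (4, 0.50) | (1.581, 0.90) | 1.753 | 1.855 | 3.74 |
| 1.5 | (4, 0.57) | (1.500, 1) | 1.751 | 1.839 | 3.87 |
| 1.6 | $\theta=1/p$ | (1.542, 1) | 1.788 | 1.863 | 4.00 |
| 1.75 | $\theta=1/p$ | (1.606, 1) | 1.870 | 1.909 | 3.11 |
| 1.9 | $\theta=1/p$ | (1.820, 1) | 1.949 | 1.963 | 2.35 |

Thus the formula $C_p=p$ fails for every $p\in(1,2)$, and $C_p$ is not monotone in $p$. We fall short of the exact value of $C_p$, which remains open. We do not treat the reverse BDG inequality.

Section 2 recalls earlier work and Section 3 motivates the strategy. Section 4 treats the terminal value in place of the maximum. Theorem 1.1 is proved in Section 5, and the remaining statements in Section 6.

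## 2. History of the constants

Inequality (BDG) is due to Burkholder [4] for $p>1$ and to Davis [8] for $p=1$. For $1<p<2$, the best explicit upper bound we know of in the literature is
$$C_p\le\min\{\sqrt{10p},\ p/(p-1)^2\}.$$
The first expression is Garsia's [10]. The second combines Doob's inequality with the square function inequality of [5].

Several neighbouring constants are known exactly. Burkholder [6] found the constant $\sqrt3$ in the reverse inequality for $p=1$, and Schachermayer and Stebegg [13] treated that inequality for continuous martingales. Osękowski [11] proved that $\mathbb E|X_N|\le2\,\mathbb E[X]_N^{1/2}$ is sharp.

The pathwise point of view is developed in [1, 3, 14]. Its equivalence with Burkholder's method of special functions [5, 12] is explained in [2], and our proof uses that method. As in the proof of the pathwise Davis inequality in [3], we telescope a function of $(x_n,x_n^*,[x]_n)$. We work directly with the exponent $p$, which avoids the loss in the Garsia–Neveu step of [3].

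The function of Section 4 is an $L^p$ relative of the function $|x|-2\sqrt q$ behind the inequality of [11]. Extremal martingales which drift in one direction and jump in the other are classical; compare [7, 9].

## 3. Heuristics for the strategy

Nothing in this section is used in the proofs. Write $m$ for the running maximum and $q=s^2$ for the quadratic variation.

When $|x|=m$ and $m/s$ is large, it is natural to value the position at $(m^p-\beta s^p)/p$ and to hold $m^{p-1}$ shares. A jump across the origin can make $m/s$ small, so this value must be modified there. The result is a function $W(x,q)$, and $P=-2W_q$ is the marginal price of quadratic variation.

When $x$ falls to a depth $y=m-x$ below the maximum, we want to sell as quickly as possible. The danger is a jump back above $m$. A jump of size $s\tan a$ increases $q$, and so multiplies the price by about $\cos^\varepsilon a$. We guard against the jump with $a=y/s$, which slightly overshoots the maximum, by selling at rate $P\cos^\varepsilon(y/s)$. To stay protected against jumps across the origin, we never hold more than $W_x$ shares.

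## 4. A pathwise inequality for the terminal value

Fix an admissible pair $(\beta,t)$. Put $M(\xi)=1-(p-1)\xi^2$ and define an even function $w$ by
$$w(\xi)=\begin{cases}-\dfrac{\mu^p}{p}(pM)^{p/(2p-2)}-\dfrac{\beta-2\mu^p}{p},&0\le\xi\le\mu,\\[2mm] (\xi^p-\beta)/p,&\xi\ge\mu.\end{cases}$$
Let $\omega=w'/\xi$ and $\rho=\xi w'-pw$. On $[\mu,\infty)$ we have $\omega=\xi^{-\varepsilon}$ and $\rho=\beta$. On $[0,\mu]$,
$$\begin{aligned}\omega&=p^{\varepsilon/2}(pM)^{\varepsilon/(2p-2)},& w''&=\omega(1-\xi^2)/M,\\ \rho&=\omega(1+\varepsilon\xi^2)+\beta-2\mu^p,& \rho'&=\varepsilon\xi\omega(1-p\xi^2)/M.\end{aligned}\tag{4.1}$$
Since $pM(\mu)=1$, the pieces match, so $w\in C^2$ and $\rho\in C^1$. On $[0,\infty)$, $\omega$ is decreasing, and $\rho$ is positive and nondecreasing.

For $q>0$ set
$$W(x,q)=q^{p/2}w(x/\sqrt q),\qquad P(x,q)=-2W_q=q^{-\varepsilon/2}\rho(x/\sqrt q).$$
By homogeneity,
$$xW_{xx}=(p-1)W_x+qP_x,\qquad 2qP_q=-\varepsilon P-xP_x.\tag{4.2}$$
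For $x\ge0$ we claim that
$$P_x\ge0,\qquad 0\le W_x\le\min(x^{p-1},xP),\qquad W_{xx}+2xP_x\le P.\tag{4.3}$$
Indeed, $W_x$ equals $x^{p-1}$ for small $q$, and $W_{xq}=-P_x/2\le0$. On $[0,\mu]$, (4.1) gives $\omega\le\rho$ and
$$\rho-w''-2\xi\rho'\ge\varepsilon(p+1)\xi^4\omega/M\ge0.$$
On $[\mu,\infty)$ we have $w''\le\omega\le p\mu^p\le\beta$. This proves (4.3). Integrating $w'\le\xi^{p-1}$ downwards from $\mu$ also gives
$$W(x,q)\ge(|x|^p-\beta q^{p/2})/p.\tag{4.4}$$

Call a triple $(x,q,z)$ *good* for a function $v$ if
$$v(z,q+(z-x)^2)\le v(x,q)+v_x(x,q)(z-x).$$
Triples with $x=z$ are good. The next lemma allows us to move the starting point of a jump.

**Lemma 4.1.** *Suppose that $v$ and $v_x$ are locally Lipschitz and that $v-W$ is nonincreasing in $q$. Given $(x,q,z)$, put*
$$q(\xi)=q+(z-x)^2-(z-\xi)^2,\qquad g(\xi)=v_x(\xi,q(\xi)).$$
*Let $x'$ lie between $x$ and $z$, and assume $g'(\xi)\le P(\xi,q(\xi))$ almost everywhere between $x$ and $x'$. If $(x',q(x'),z)$ is good, then so is $(x,q,z)$.*

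*Proof.* Let $\xi$ move towards $z$ at unit speed, so that $q(\xi)$ increases at rate $2|z-\xi|$. The left side of the inequality for $(\xi,q(\xi),z)$ is constant. The right side has derivative at most $|z-\xi|(g'-P)\le0$. ∎

**Lemma 4.2.** *Every triple is good for $W$.*

*Proof.* Increasing $\beta$ adds a decreasing function of $q$ to $W$, so we may take $\beta=2\mu^p$. By symmetry assume $x\ge0$. In the region $\xi>\mu\sqrt{q(\xi)}$ we have $g'=W_{xx}\le P$. By Lemma 4.1 and scaling, it therefore suffices to consider $q=1$ and $0\le x\le\mu$.

As $\omega$ is decreasing, $w$ is a concave function of $\xi^2$. Its tangent at $x^2$ gives
$$w(\xi)\le\tfrac12\omega(x)(\xi^2-\gamma),\qquad \gamma=1+\varepsilon(1+x^2)/p,$$
with equality at $\xi=x$. Put $d=z-x$ and $r=\sqrt{1+d^2}$. It is enough to show
$$r^{-\varepsilon}(z^2-\gamma r^2)\le x^2-\gamma+2xd.$$
This rearranges to
$$(1-x^2-2xd)(1-r^{-\varepsilon})\le\tfrac{\varepsilon}{p}(1+x^2)(r^p-1).$$
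By Cauchy–Schwarz, $1-x^2-2xd\le(1+x^2)r$. What remains is
$$p\sinh(\tfrac\varepsilon2\log r)\le\varepsilon\sinh(\tfrac p2\log r),$$
which holds because $\varepsilon<p$. ∎

We also need to know that $\rho$ stays close to $\beta$. Let $D=\beta-\rho$. On $[0,\infty)$ this function is nonincreasing, and it vanishes on $[\mu,\infty)$.

**Lemma 4.3.** *We have*
$$p\int_0^\infty\xi D\,d\xi\le\frac{\varepsilon}{18},\qquad\text{and}\qquad \int_v^\infty D\,d\xi\le\frac29\varepsilon(\mu-v)\quad\text{for }0\le v\le\mu.$$

*Proof.* Put $r=1-p\xi^2\in[0,1]$. By (4.1), $\rho'=\varepsilon p\xi rG$, where
$$G=p^{\varepsilon/2}(1+(p-1)r)^{(4-3p)/(2p-2)}.$$
Let $c=(4-3p)^+$. Using $\log(1+u)\le u$ and then convexity,
$$G\le e^{cr/2+(1-c)/6}\le ce^{r/2}+(1-c)e^{1/6}\le\tfrac43+\tfrac23c(r-\tfrac12)\le\tfrac53.$$
Integration by parts gives
$$p\int_0^\mu\xi D\,d\xi=\frac\varepsilon4\int_0^1r(1-r)G\,dr\le\frac\varepsilon{18},\qquad \int_0^\mu D\,d\xi=\int_0^\mu\xi\rho'\,d\xi\le\frac29\varepsilon\mu.$$
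The second claim now follows because $D$ is nonincreasing. ∎

## 5. The pathwise maximal inequality

Fix $m,q>0$. For $0\le x\le m$ write $s=\sqrt q$ and $y=m-x$, and define
$$k(x,q)=m^{p-1}-\int_x^mP(\xi,q)\cos^\varepsilon\Big(\frac{m-\xi}{s}\Big)d\xi\qquad\text{if }y\le s.\tag{5.1}$$
If $y>s$, put $k(x,q)=k(x,y^2)$. For $|x|\le m$ let
$$H(x,m,q)=\operatorname{sgn}(x)\min\{W_x(|x|,q),\,k(|x|,q)^+\},\tag{5.2}$$
$$U(x,m,q)=W(m,q)-\int_{|x|}^mH(\xi,m,q)\,d\xi.$$
Set $H(0,0,0)=U(0,0,0)=0$. By (4.3), $|H|\le m^{p-1}$, and $H=W_x$ at $x=0$ and at $x=m$.

**Lemma 5.1.** *For $|x|\le m$, $m,q>0$ and $d\in\mathbb R$,*
$$U(x+d,\,m\vee|x+d|,\,q+d^2)\le U(x,m,q)+H(x,m,q)\,d,\tag{5.3}$$
$$pU(x,m,q)\ge(1-(p-1)\delta)\,(m^p-Kq^{p/2}).\tag{5.4}$$

We first deduce the theorem.

*Proof of Theorem 1.1.* Let $i$ be the first index with $x_i\ne0$; if there is none, there is nothing to prove. Then $h_n=0$ for $n<i$. Since $\beta\ge2\mu^p\ge1$,
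$$U(x_i,x_i^*,[x]_i)=|x_i|^p(1-\beta)/p\le0.$$
Sum (5.3) from time $i$ onwards and apply (5.4) at time $N$. ∎

Both parts of the lemma involve the function $j(a)=\int_0^a\cos^\varepsilon r\,dr$. On $[0,1]$ we have $-\log\cos a\le a^2/2+a^4/8$. Combined with $\cos^\varepsilon a\ge1+\varepsilon\log\cos a$, this gives
$$j'(a)\ge p-1,\qquad a-\varepsilon a^3/5\le j(a)\le a\qquad(0\le a\le1).\tag{5.5}$$

*Proof of inequality (5.3).* Keep $m$ fixed. Let $u(z,q)=U(z,m,q)$ for $|z|\le m$ and $u=W$ for $|z|\ge m$. We must show that every triple $(x,q,z)$ with $|x|\le m$ is good for $u$. By symmetry, assume $x\ge0$.

First, $k$ is nondecreasing in $q$. Indeed, for $y\le s$ the integral in (5.1) equals
$$\int_0^\infty s^{p-1}j(y_c/s)\,dc,$$
where $y_c$ is the length of the interval $\{\xi\in[x,m]:\rho(\xi/s)>c\}$. This length does not increase with $s$. Moreover, $s^{p-1}j(y/s)$ is nonincreasing in $s\ge y$, since $aj'(a)\ge(p-1)j(a)$ by (5.5).

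It follows that
$$\psi(z,q):=u(z,q)-W(z,q)=\int_{|z|\wedge m}^m(W_x-k^+)^+\,d\xi$$
is nonincreasing in $q$ and in $|z|$. In particular, Lemma 4.1 applies to $u$.

Next, for $\xi\ge0$ and $0\le a\le1$,
$$P(\xi+d,q+d^2)\ge P(\xi,q)\cos^\varepsilon a\qquad\text{if }0\le d\le s\tan a.\tag{5.6}$$
To see this, note that $(\xi+d)^2/(q+d^2)\ge\min(1,\xi^2/q)$, that $\rho$ is nondecreasing and constant beyond $\mu<1$, and that $q+d^2\le q/\cos^2a$.

*Case I* [$H=W_x$ at $(x,q)$, and $|z|\ge x$]. Here $\psi(z,q+(z-x)^2)\le\psi(x,q)$, so Lemma 4.2 shows that the triple is good.

*Case II* [$H=k$ at $(x,q)$, $y\le s$, and $z\ge x$]. On $[x,m]$ the function $k(\cdot,q)$ is increasing and nonnegative.

*Sub-case II.A* [$z\le m$]. Let $x'$ be the first point of $[x,z]$ at which $H(\cdot,m,q)=W_x(\cdot,q)$, or $x'=z$ if there is none. Then $H=k$ on $[x,x')$. On this interval the function
$$\xi\mapsto u(\xi,q)+u_x(\xi,q)(z-\xi)-u(z,q+(z-\xi)^2)$$
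has derivative at most
$$(z-\xi)\big[k_x(\xi,q)-P(z,q+(z-\xi)^2)\big].$$
This is nonpositive by (5.6) with $a=(m-\xi)/s$. The function is nonnegative at $x'$, by Case I or trivially. Hence it is nonnegative at $x$.

*Sub-case II.B* [$z=m+\eta$, $\eta>0$]. Put $d=y+\eta$ and $Q=q+d^2$. Since $H\le k$ on $[x,m]$, it suffices to prove that
$$F(y,\eta):=W(m,q)-\int_{m-y}^mk(\xi,q)\,d\xi+k(m-y,q)\,d-W(z,Q)\ge0$$
for all $0\le y\le m\wedge s$ and $\eta\ge0$.

In what follows, $W$, $P$ and their derivatives are evaluated at $(z,Q)$. Let $\Gamma=k_x(m-y,q)$ and $\lambda=d^2/Q$. Differentiation and (4.2) give
$$F_y=d(P-\Gamma),\qquad F_\eta=k(m-y,q)-W_x+dP,$$
$$F_{\eta y}=(1-\varepsilon\lambda)P-\Gamma+(d-\lambda z)P_x,$$
$$F_{\eta\eta}=(1-\varepsilon\lambda)P-W_{xx}+(2d-\lambda z)P_x.$$
By (4.2) and (4.3),
$$W_{xx}\le P,\qquad \lambda W_{xx}\le\lambda(p-1)P+d^2P_x/z.$$
We have $d\le z$. Wherever $P_x\ne0$ we also have $z^2\le Q$, and hence $\lambda\le d/z$. Therefore
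$$F_{\eta\eta}\ge(2d-\lambda z-d^2/z)P_x\ge0,\tag{5.7}$$
$$(1-\lambda)F_{\eta y}+\lambda F_{\eta\eta}\ge(1-\lambda)(P-\Gamma)+(z-d)(d/z-\lambda)P_x.\tag{5.8}$$

Consider the curve $\eta=s\tan(y/s)-y$, which increases from the origin. On and below it, (5.6) gives $P\ge\Gamma$, so $F_y\ge0$ there. If the curve is parametrized by $d$, its velocity is $(1-\lambda,\lambda)$. Thus (5.8) shows that $F_\eta$ is nondecreasing along it. Since
$$F_\eta(0,0)=m^{p-1}-W_x(m,q)\ge0,$$
we get $F_\eta\ge0$ on the curve and, by (5.7), above it.

As $F(0,0)=0$, it follows that $F\ge0$ on the curve. Every point below the curve is reached from it by increasing $y$, and every point above by increasing $\eta$. Hence $F\ge0$ everywhere.

*Case III* [all other triples]. We apply Lemma 4.1. At each point, $g(\xi)$ coincides with one of the four functions
$$0,\qquad k(\xi,(m-\xi)^2),\qquad W_x(\xi,q(\xi)),\qquad k(\xi,q(\xi))\ \text{ with }(m-\xi)^2\le q(\xi).$$
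Almost everywhere, $g'$ is the derivative of a function with which $g$ coincides.

The first function satisfies $g'\le P$ trivially. The second is in use only when $q(\xi)\le(m-\xi)^2$. Since $k_q\ge0$ and $P_q\le0$, it satisfies
$$g'\le P(\xi,(m-\xi)^2)\le P(\xi,q(\xi)).$$

*Sub-case III.A* [$z>x$]. Increase $\xi$ until $\xi=z$ or Case I or II applies. This happens at the latest at $\xi=m$. Until then only the first two functions occur, so Lemma 4.1 applies.

*Sub-case III.B* [$z<x$]. Decrease $\xi$ until $\xi=z$ or Case I applies. This happens at the latest at $\xi=0$. Until then, the third function occurs only where $|z|<\xi$, and there (4.3) gives
$$g'=W_{xx}+(\xi-z)P_x\le W_{xx}+2\xi P_x\le P.$$
For the fourth function, $g'=k_x+2(z-\xi)k_q\le k_x\le P$. So Lemma 4.1 applies again. ∎

*Proof of inequality (5.4).* By homogeneity take $q=1$. Define
$$\ell(y)=y-\varepsilon y^3/5\quad(y\le1),\qquad \ell(y)=(1-\varepsilon/5)y^{p-1}\quad(y\ge1).$$
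We claim that for $0\le x\le m$,
$$k(x,1)^+\le\big(m^{p-1}-\beta\ell(y)\big)^++\int_x^\infty D\,d\xi.\tag{5.9}$$
For $y\le1$ this follows from (5.1) and (5.5). For $y>1$ put $v=x/y$. Rescaling (5.1) gives
$$k(x,1)\le m^{p-1}-y^{p-1}\Big(\beta(1-\varepsilon/5)-\int_v^\infty D\,d\xi\Big).$$
If $v\ge\mu$, the integral vanishes and (5.9) follows.

If $v<\mu$, we show that $k\le0$. As $m=y(1+v)$, Lemma 4.3 reduces this to
$$(1+v)^{p-1}+\tfrac29\varepsilon(\mu-v)\le\beta(1-\varepsilon/5).$$
For $p\ge1.3$ the left side increases in $v\in[0,\mu]$, because $(p-1)2^{-\varepsilon}\ge\frac29\varepsilon$. The second condition in (1.1) then applies. For $p\le1.3$ the left side is at most $1+0.3v+\frac29(1-v)\le1.3$. The right side is at least $0.8\cdot2\mu^p>1.3$. This proves (5.9).

The function $\ell(y)/y^{p-1}$ is nondecreasing and equals $\alpha$ at $y=t$. Hence $\alpha Y^p-p\int_0^Y\ell$ is maximal at $Y=t$, with value
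$$B=\tfrac\varepsilon2t^2-\tfrac{\varepsilon(2+\varepsilon)}{20}t^4.$$
Since $\ell$ is increasing, Young's inequality gives
$$\begin{aligned}p\int_0^\infty(m^{p-1}-\beta\ell)^+dy&\le\sup_{Y\ge0}\big(pm^{p-1}Y-\alpha\beta Y^p\big)+\beta B\\&=(p-1)\delta m^p+\beta B.\end{aligned}$$
Finally, $U(x,m,1)\ge W(m,1)-\int_0^mk^+$. Combining (4.4), (5.9) and Lemma 4.3, we obtain
$$pU(x,m,1)\ge m^p-\beta-(p-1)\delta m^p-\beta B-\varepsilon/18,$$
which is (5.4). ∎

## 6. Lower bounds and values of the constant

*Proof of Theorem 1.2.* We use a càdlàg martingale which is bounded on bounded time intervals. By discretization and monotone convergence, (BDG) holds for it with the same constant. Hölder's inequality gives
$$\mathbb E[X]^{p/2}\le\big(\mathbb E(X^*)^{-\varepsilon}[X]\big)^{p/2}\big(\mathbb E(X^*)^p\big)^{\varepsilon/2},$$
with all quantities taken at time infinity. So, if $0<\mathbb E(X^*)^p<\infty$,
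$$\mathbb E(X^*)^p\le C_p^2\,\mathbb E\big[(X^*)^{-\varepsilon}[X]\big].\tag{6.1}$$

Let $a$ lie strictly between $b$ and $c$. A *move* $(a,b,c)$ is the following martingale on $[0,1]$. It equals $a+r(b-a)$ at times $r<\zeta$ and equals $c$ from time $\zeta$ on, where
$$\mathbb P(\zeta>r)=\frac{|a-c|}{|a-c|+r|b-a|}.$$
It jumps with probability $|b-a|/|b-c|$, and otherwise ends at $b$. Its variance is $|b-a||a-c|$. Hence, given a jump, its expected squared jump is $|a-c||b-c|$.

*First stage.* Fix $1<L<(\sigma^p+\sigma)/(\sigma^p-1)$. Start at $1$ and perform the moves $(-\sigma)^n(1,L,-\sigma)$, $n=0,1,\dots$, until one ends without a jump. The number $\nu$ of jumps is geometric with ratio $(L-1)/(L+\sigma)<\sigma^{-p}$.

At the end, both $|X|$ and $X^*$ equal $Z=L\sigma^\nu$, and $\mathbb EZ^p<\infty$. The quadratic variation $Q_1$ so far satisfies
$$\mathbb E[Q_1\mid\nu]=1+\frac{L+\sigma}{\sigma-1}(\sigma^{2\nu}-1)\le\tau_LZ^2,\qquad \tau_L=\frac{L+\sigma}{(\sigma-1)L^2}.$$
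As $L$ increases to its upper limit, $\tau_L\to\tau$.

*Second stage.* Let $\theta<1/p$ and $\lambda>1$. From the current position $\pm Z$, perform the moves $\pm Z\lambda^n(1,1-\theta,\lambda)$ until one ends without a jump. The number $\nu'$ of jumps is independent of the first stage and geometric with ratio $\theta/(\theta+\lambda-1)$.

With $Y=\lambda^{\nu'}$ we have $X^*=ZY$. The additional quadratic variation $Q_2$ satisfies
$$\mathbb E[Q_2\mid\nu,\nu']=\kappa Z^2(Y^2-1),\qquad \kappa=\frac{\lambda-1+\theta}{\lambda+1}.$$
As $\lambda\downarrow1$, we have $\kappa\to\theta/2$, and $\mathbb EY^a\to1/(1-a\theta)$ for $a=p$ and $a=-\varepsilon$. For $\lambda$ close to $1$, (6.1) yields
$$C_p^{-2}\le\kappa+(\tau_L-\kappa)\frac{\mathbb EY^{-\varepsilon}}{\mathbb EY^p}.$$
Passing to the limit in $\lambda$ and $L$,
$$C_p^{-2}\le\frac\theta2+\Big(\tau-\frac\theta2\Big)\frac{1-p\theta}{1+\varepsilon\theta}=\frac{\theta^2+\tau(1-p\theta)}{1+\varepsilon\theta}.$$
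The case $\theta=1/p$ follows by continuity. ∎

*Proof of Corollary 1.3.* On the intervals $(1,1.2]$, $[1.2,1.4]$ and $[1.4,1.5]$ take $(\beta,t)=(2,0.7)$, $(1.8,0.9)$ and $(1.6,1)$ respectively. These pairs are admissible on their intervals, with $\alpha\beta>1$.

For fixed $(\beta,t)$, the numerator of (1.2) decreases with $p$, and $\alpha$ increases. So we may evaluate these two at the left endpoint, and each occurrence of $p-1$ in the denominator at the right endpoint. This gives $K\le2.64$, $2.74$ and $2.66$ respectively.

For $3/2\le p<2$ take $t=1$ and choose $\beta$ so that $\delta=\frac12+\frac\varepsilon{10}$, that is, $\beta=\delta^{1-p}/(1-\varepsilon/5)$. Then $\delta\le0.55<1/(1+\mu)$ and $\beta\ge1.49>2\mu^p$, so the pair is admissible. With $r=1-p\delta\in[0,0.35\varepsilon]$, formula (1.2) becomes
$$K=p^p\cdot\frac{(1-r)^{1-p}}{1+(p-1)r}\cdot\frac{1+\frac25\varepsilon-\frac1{20}\varepsilon^2+\frac{\varepsilon}{18\beta}}{1-\varepsilon/5}.$$
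The last factor is at most $1+0.69\varepsilon$. Differentiating in $r$ shows that the logarithm of the middle factor is at most
$$\frac{p(p-1)r^2}{2(1-r)}\le0.019\,p\varepsilon.$$
Now use $\log(1+u)\le u/\sqrt{1+u}$ and $\frac12\log(p/2)\le-\frac\varepsilon4-\frac{\varepsilon^2}{16}$ to get
$$\log\frac{K^{1/p}}{\sqrt{2p}}\le\varepsilon\Big[\frac{0.69}{(2-\varepsilon)\sqrt{1+0.69\varepsilon}}-\frac14-\frac\varepsilon{16}+0.019\Big].$$
The bracket is convex in $\varepsilon$, since its first term is log-convex. It is below $0.135<1/7$ at $\varepsilon=0$ and at $\varepsilon=1/2$. This proves the upper bound. The lower bound is Theorem 1.2, and $e^{\varepsilon/7}\sqrt{2p}\le2e^{\varepsilon/7-\varepsilon/4}<2$. ∎
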